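\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title{Rate Splitting in One-Way Key Generation:\\ A Proof by Mixing Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu, Cuff and Verd\'u proved that a product source yields its largest secret key rate, under a limit on one-way communication, when its factors are processed separately. We give a shorter proof. Like theirs, it starts from the Csisz\'ar--Narayan formula for one memoryless source, but it dispenses with their single-letterization lemma and constructs no new auxiliary random variables. We select one of two sources by a public coin toss and evaluate the key rate of two copies of this mixture in two ways, following an argument of Fukuda and Wolf for entanglement measures.
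\end{abstract}

\section{Introduction}
Csisz\'ar and Narayan \cite{CN} determined the largest rate $R(r)$ of secret key that two terminals can extract from a discrete memoryless source when one of them may send the other a public message of rate $r$. Their answer is a maximum over two auxiliary random variables. Watanabe and Oohama \cite{WO} reduced it to a matrix optimization for Gaussian vectors. Liu, Cuff and Verd\'u \cite{LCV} then considered \emph{product sources}, in which terminal A, terminal B and the eavesdropper observe vectors $\mathbf X=(X_i)_{i=1}^n$, $\mathbf Y=(Y_i)_{i=1}^n$ and $\mathbf Z=(Z_i)_{i=1}^n$ with
\begin{align}\label{product}
P_{\mathbf{XY}}=\prod_{i=1}^nP_{X_iY_i},\qquad P_{\mathbf{XZ}}=\prod_{i=1}^nP_{X_iZ_i}.
\end{align}
Writing $R_i$ for the key rate function of $(X_i,Y_i,Z_i)$, they showed \cite[Theorem~2]{LCV} that
\begin{align}\label{split}
R(r)=\max_{r_1+\dots+r_n\le r}\ \sum_{i=1}^nR_i(r_i).
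\end{align}
Here and below, communication rates are nonnegative.

The difficulty is that the formula of \cite{CN}, applied to the product, returns one pair of auxiliary variables attached to the whole vector $\mathbf X$. In \cite[Lemma~2]{LCV} this pair is converted into $n$ pairs. The conversion changes the coupling of $\mathbf Y$ and $\mathbf Z$, adjoins past and future coordinates to an auxiliary variable, and uses the telescoping identity of \cite[Lemma~4.1]{AC} twice, along with several conditional independence relations. The journal version \cite{LCVj} takes the same route.

In this paper we prove \eqref{split} without such a conversion. Given two sources $P$ and $Q$, let $M$ be the source that uses one or the other according to a fair coin seen by all three parties. Conditioning on the coin shows that the formula splits on $M$. Two copies of $M$ are worth twice as much as one, by the definition of a rate. But half of the time, two copies of $M$ consist of one copy of $P$ and one of $Q$. Comparing these descriptions gives \eqref{split}.

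This way of passing from identical factors to distinct ones comes from quantum information theory. The closest precedent is the proof by Fukuda and Wolf \cite{FW} that a convex entanglement monotone is additive as soon as it is additive on identical pairs; our display \eqref{main} is a rate-constrained version of their computation. The mixture identity that we need is the analogue of Horodecki's ``flags'' condition \cite{H}, which was related to the additivity of regularized measures in \cite{BHPV}. In classical problems, Beigi and Gohari \cite{BG} used the automatic additivity of rate regions on identical copies to prove tensorization, noting that distinct factors call for a stronger property. Our contribution is to observe that the key rate function satisfies the mixture identity, and that this is enough for \eqref{split}.

\section{Preliminaries}
A \emph{source} is a distribution $P=P_{XYZ}$. Alphabets are finite except in Section~\ref{cont} and the appendix. From $N$ independent samples, A computes a key $K_1(X^N)\in\mathcal K$ and a public message $W(X^N)\in\mathcal W$, and B computes $K_2(W,Y^N)$. The pair $(r,R)$ is \emph{achievable} if there are such schemes for which, as $N\to\infty$,
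\begin{gather}
\mathbb P(K_1\ne K_2)\to0,\label{rel}\\
\log|\mathcal K|-H(K_1|W,Z^N)\to0,\label{sec}\\
\limsup\tfrac1N\log|\mathcal W|\le r,\qquad\liminf\tfrac1N\log|\mathcal K|\ge R.
\end{gather}
Let $R_P(r)$ be the supremum of such $R$. The set of achievable pairs is closed, by the usual diagonal argument, so this supremum is itself achievable.

We write $P\otimes Q$ for the source in which each party sees its part of one sample of $P$ and of an independent sample of $Q$. Condition \eqref{rel} involves only $P_{XY}$, and \eqref{sec} only $P_{XZ}$. Hence a source satisfying \eqref{product} has the same achievable pairs as $P_1\otimes\dots\otimes P_n$, where $P_i=P_{X_iY_iZ_i}$.

Two more properties follow from the definition:
\begin{align}
R_{P\otimes Q}(r_1+r_2)&\ge R_P(r_1)+R_Q(r_2),\label{parallel}\\
R_{P\otimes P}(2r)&=2R_P(r).\label{double}
\end{align}
For \eqref{parallel}, run a scheme on each factor and concatenate the keys and the messages. The errors obey the union bound, and the quantities in \eqref{sec} add by independence. This procedure is called \emph{rate splitting}. It also gives ``$\ge$'' in \eqref{double}. For ``$\le$'', read a scheme of length $N$ for $P\otimes P$ as a scheme of length $2N$ for $P$, or of length $2N+1$ with the last sample unused.

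A \emph{test channel} for $P$ is a conditional distribution $P_{UV|X}$ with finite output alphabets. Under $P_{XYZ}P_{UV|X}$, its \emph{cost} and \emph{gain} are
\begin{align}
C&=I(U,V;X)-I(U,V;Y)\ \ge0,\\
G&=I(V;Y|U)-I(V;Z|U).
\end{align}
The proof of \eqref{split} quotes one result, which is also the starting point of \cite{LCV}.

\begin{fact}[{\cite[Theorem~2.6]{CN}}]\label{cn}
For every source $P$ and every $r\ge0$, $R_P(r)$ is the maximum gain of a test channel of cost at most $r$.
\end{fact}

(The customary extra constraint $U-V-X$ is met by replacing $V$ with $(U,V)$.) In particular $R_P(r)\le\log|\mathcal Y|<\infty$.

\section{Main Results}
\subsection{Key Generation from Labelled Mixtures}
Given sources $P_1,\dots,P_m$, draw a label $T$ uniformly from $\{1,\dots,m\}$ and then draw $(X,Y,Z)$ from $P_T$. The \emph{labelled mixture} $\langle P_1,\dots,P_m\rangle$ is the source in which the three parties observe $(T,X)$, $(T,Y)$ and $(T,Z)$.

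\begin{lemma}\label{mix}
For $M=\langle P_1,\dots,P_m\rangle$ and $r\ge0$,
\begin{align}\label{mixeq}
R_M(r)=\max_{\frac1m\sum_tr_t\le r}\ \frac1m\sum_{t=1}^mR_{P_t}(r_t).
\end{align}
\end{lemma}
\begin{proof}
A test channel $P_{UV|TX}$ for $M$ is the same thing as a list of test channels $P_{UV|X,T=t}$, one for each $P_t$. Let $C_t$ and $G_t$ be their costs and gains. In the cost and gain for $M$, expand each term by the chain rule, taking $T$ first. The terms $I(U,V;T)$ and $I(V;T|U)$ cancel, leaving
\begin{align*}
C&=I(U,V;X|T)-I(U,V;Y|T)=\tfrac1m\textstyle\sum_tC_t,\\
G&=I(V;Y|U,T)-I(V;Z|U,T)=\tfrac1m\textstyle\sum_tG_t.
\end{align*}
Now apply Fact~\ref{cn}. For any feasible $(r_t)$, listing optimal channels at these rates shows that $R_M(r)\ge\frac1m\sum_tR_{P_t}(r_t)$. An optimal channel for $M$ gives a feasible choice $r_t=C_t$ for which the reverse inequality holds.
\end{proof}

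\subsection{Key Generation from Product Sources}
A product source occurs as one of the components of the square of a mixture, and this lets us transfer Lemma~\ref{mix} to products.

\begin{theorem}[{\cite[Theorem~2]{LCV}}]\label{thm}
Every source satisfying \eqref{product} obeys \eqref{split} for all $r\ge0$, and rate splitting achieves this key rate. If the $R_i$ are differentiable and $(r_i^*)$ is a maximizer in \eqref{split}, then there is a constant $\mu$ such that $R_i'(r_i^*)=\mu$ whenever $r_i^*>0$.
\end{theorem}
\begin{proof}
Consider first two factors $P$ and $Q$, and put $M=\langle P,Q\rangle$. By \eqref{double} and Lemma~\ref{mix},
\begin{align}\label{S}
R_{M\otimes M}(r)&=2R_M(r/2)\nonumber\\
&=\max_{r_1+r_2\le r}\,[R_P(r_1)+R_Q(r_2)]=:S.
\end{align}
Fix a maximizer $(r_1,r_2)$. In $M\otimes M$ every party sees both labels, and the pair of labels is uniform on four values. Thus, up to a renaming of symbols,
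\[
M\otimes M=\langle P\otimes P,\ Q\otimes Q,\ P\otimes Q,\ Q\otimes P\rangle .
\]
Give these four components the rates $2r_1$, $2r_2$, $r$, $r$, whose average is at most $r$. Since $R_{Q\otimes P}=R_{P\otimes Q}$, Lemma~\ref{mix} and \eqref{double} yield
\begin{align}\label{main}
S&\ge\tfrac14\big[R_{P\otimes P}(2r_1)+R_{Q\otimes Q}(2r_2)+2R_{P\otimes Q}(r)\big]\nonumber\\
&=\tfrac12S+\tfrac12R_{P\otimes Q}(r).
\end{align}
As $S$ is finite, $R_{P\otimes Q}(r)\le S$. Rate splitting achieves $S$, by \eqref{parallel}, so the two are equal. Induction, with $P=P_1\otimes\dots\otimes P_{n-1}$ and $Q=P_n$, gives the result for $n$ factors.

Finally, if $i\neq j$ and $r_i^*,r_j^*>0$, then $s\mapsto R_i(r_i^*+s)+R_j(r_j^*-s)$ has an interior maximum at $s=0$. Hence $R_i'(r_i^*)=R_j'(r_j^*)$.
\end{proof}

\begin{remark}
Both this proof and that of \cite{LCV} use the two halves of Fact~\ref{cn}, whose converse half is proved in \cite{CN} by single-letterizing over identically distributed samples. The proof in \cite{LCV} follows it with a second single-letterization, over the distinct factors. That second step is what \eqref{S} and \eqref{main} replace.
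\end{remark}

\subsection{Continuous Alphabets}\label{cont}
Theorem~\ref{thm} is stated in \cite{LCV} for discrete sources, and its proof is now complete. Since it is also applied there to Gaussian sources, we record that this case follows from the finite one by quantization.

For a source on Euclidean spaces, allow test channels with values in standard Borel spaces and $I(U,V;X)<\infty$. Let $F_P(r)$ be the supremum of their gains at cost at most $r$. The counterpart of Fact~\ref{cn} is the identity $R_P=F_P$. It holds for jointly Gaussian vectors with nonsingular covariance matrix \cite{WO}, and the Gaussian application in \cite{LCV} relies on it too.

\begin{corollary}
Theorem~\ref{thm} holds on Euclidean alphabets whenever $R_P=F_P$ for each factor and for their product. In particular, it holds for nonsingular Gaussian product sources.
\end{corollary}
\begin{proof}
The $R_i$ are upper semicontinuous, because the sets of achievable pairs are closed. By compactness, the right side of \eqref{split}, call it $S(r)$, is attained, and $S(r+\epsilon)\to S(r)$ as $\epsilon\downarrow0$. Lemma~\ref{quant} in the appendix gives $R(r)\le S(r+\epsilon)$ for every $\epsilon>0$. The reverse inequality \eqref{parallel} and the argument about slopes do not depend on the alphabets.
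\end{proof}

\section{Discussion}
It is observed in \cite{LCV} that proofs of rate splitting usually repeat the manipulations in the converse of the underlying coding theorem. The argument above shows how to reuse the statement of the coding theorem instead. Properties \eqref{parallel} and \eqref{double} come from the operational definition, so the only thing to check on the formula is that it averages over a label known to everyone. Any finite tradeoff function with properties \eqref{parallel}, \eqref{double} and \eqref{mixeq}, and invariant under renaming of symbols, satisfies \eqref{split} by the same proof.

Sums and products are linked in a similar way in zero-error theory, where rate splitting can fail. The Shannon capacity is multiplicative on the strong product of two graphs exactly when it is additive on their disjoint union \cite{Sch}.

\appendix
The following lemma is used only for continuous alphabets.

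\begin{lemma}\label{quant}
For sources $P_1,\dots,P_n$ on Euclidean spaces, $r\ge0$ and $\epsilon>0$,
\[
F_{P_1\otimes\dots\otimes P_n}(r)\le\sup_{\sum_ir_i\le r+\epsilon}\ \sum_{i=1}^nF_{P_i}(r_i).
\]
\end{lemma}
\begin{proof}
Fix $\delta>0$ and a test channel for the product with cost at most $r$ and gain $G_0$. Its cost and gain are signed sums of $I(U,V;\mathbf X)$, $I(U,V;\mathbf Y)$, $I(U,V;\mathbf Z)$, $I(U;\mathbf Y)$ and $I(U;\mathbf Z)$, all of which are finite. We quantize along refining sequences of finite partitions that generate the Borel sets; mutual information converges along such sequences. Each of the next three steps, taken in order, changes the cost and gain as little as we wish.
\begin{enumerate}
\item Quantize $U$ and $V$. Afterwards
\begin{align*}
C&=H(U,V|\mathbf Y)-H(U,V|\mathbf X),\\
G&=H(V|U,\mathbf Z)-H(V|U,\mathbf Y).
\end{align*}
\item Quantize each $X_i$ to $X_i'$, and replace the channel $P_{UV|\mathbf X}$ by $P_{UV|\mathbf X'}$. By martingale convergence the new channel tends to the old one in $L^1$. So do the induced $P_{UV|\mathbf Y}$ and $P_{UV|\mathbf Z}$, which are conditional expectations of it. Entropy is uniformly continuous on a finite simplex, so $C$ and $G$ converge.
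\item Quantize each $Y_i$ to $Y_i'$.
\end{enumerate}
Lastly, quantize each $Z_i$ to $Z_i'$ so that $I(X_i';Z_i|Z_i')\le\delta$, which is possible because $I(X_i';Z_i)<\infty$. This leaves the cost unchanged and cannot lower the gain.

We thus obtain a test channel for the finite product source $(\mathbf X',\mathbf Y',\mathbf Z')$ with cost at most $r+\epsilon$ and gain at least $G_0-\delta$. Theorem~\ref{thm} and Fact~\ref{cn} provide channels $P_{U_iV_i|X_i'}$ whose total cost and total gain satisfy the same bounds.

Use the $i$th channel on $P_i$, through the map $X_i\mapsto X_i'$. Restoring $X_i$ changes neither cost nor gain. Restoring $Y_i$ can only lower the cost and raise the gain. Restoring $Z_i$ lowers the gain by
\[
I(V_i;Z_i|U_i,Z_i')\le I(X_i';Z_i|Z_i')\le\delta .
\]
The total cost is therefore at most $r+\epsilon$, and the total gain is at least $G_0-(n+1)\delta$. Let $\delta\downarrow0$.
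\end{proof}

\end{document}
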